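\documentclass[envcountsame]{llncs}

\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\pre}{\operatorname{pre}}
\newcommand{\Opt}{\operatorname{\mathsf{Opt}}}
\newcommand{\Base}{\operatorname{\mathsf{Base}}}
\newcommand{\News}{\operatorname{\mathsf{News}}}

\begin{document}

\title{On the Efficiency of Base-Stock Policies\\ When Lost Sales Are Expensive}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study inventory systems with lead times in which unmet demand is lost. As the penalty for a lost sale grows, base-stock policies are known to be asymptotically optimal under a tail condition that excludes every power law. We prove that they are asymptotically optimal for every demand distribution with finite mean. The result also holds in serial and assembly systems, with any capacities above the mean demand. When the variance is finite, the optimality gap is bounded uniformly in the penalty. For a single stage with regularly varying demand we compute the limit of this gap, and find that it is positive.
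\end{abstract}

\section{Introduction}\label{se:intro}

The study of inventories with delivery lags starts with Karlin and Scarf \cite{KS}. If customers wait for missing goods, it is optimal to keep the sum of the stock on hand and on order at a fixed level. Such a rule is called a base-stock policy. Clark and Scarf \cite{CS} extend its optimality to serial supply chains, and Rosling \cite{Ros} to assembly systems.

If customers do not wait, base-stock policies are no longer optimal. The optimal order depends on each outstanding order separately \cite{KS,Zip}, and the dimension of the dynamic program grows with the lead time. Base-stock policies are widely used all the same, so it is important to know how much they lose.

The main justification for them is a theorem of Huh, Janakiraman, Muckstadt, and Rusmevichientong \cite{HJMR}. For a single stage, the ratio between the best base-stock cost and the optimal cost tends to one as the penalty for a lost sale grows. The theorem assumes that the demand $W$ over a lead time plus one period is bounded or satisfies
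\begin{equation}\label{eq:mrl}
\E[W-x\mid W>x]=o(x)\qquad\text{as }x\to\infty .
\end{equation}
This condition forces all moments of the demand to be finite. Hence it excludes the Pareto distribution of any index. To our knowledge it has remained open whether the condition can be dropped. We show that it can.

\subsubsection*{Contribution}

Our first result is that base-stock policies are asymptotically optimal for every i.i.d.\ demand with finite mean. We prove it for echelon base-stock policies in any serial or assembly system, where each stage may have a finite capacity above the mean demand.

The second result is not asymptotic. Without capacities, the best base-stock policy costs at most
\[
\tfrac32\,H\sigma\sqrt{L+1}
\]
more than the optimum, whatever the penalty. Here $H$ is the holding cost of a finished unit, $\sigma$ is the standard deviation of the demand, and $L$ is the longest total lead time. Capacities add one explicit term. We know of no earlier bound of this kind, even for one stage.

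Both results follow from a comparison theorem. For any policy, there is a base-stock policy that loses no more sales and whose safety stock exceeds the mean surplus of the given policy by an explicit amount. The proof reads the demands backwards in time.

For a single stage with regularly varying demand we then find the optimal cost and the best base-stock cost up to $o(1)$. Their difference has a positive limit, which shows that the order $\sigma\sqrt L$ cannot be improved. A last example shows that the convergence of the ratio is not uniform over demand distributions, even on a fixed support of four points.

\subsubsection*{Related literature}

Janakiraman et al.\ \cite{JSS} compare the optimal costs under lost sales and under backorders, and the proof in \cite{HJMR} rests on such comparisons. Bijvank et al.\ \cite{BHJK} show that many choices of the base-stock level are asymptotically optimal. Van Jaarsveld and Arts \cite{JA} prove asymptotic optimality for projected inventory level policies. Bu et al.\ \cite{BGC} allow nonstationary demand and express the growth of the optimal cost through a fractile of the lead-time demand. As far as we know, none of these results covers power tails. Remark~\ref{re:backorder} explains why a comparison with backorders is too coarse there.

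Levi et al.\ \cite{LJN} give a $2$-approximation for lost sales. For continuous review with Poisson demand, Hu \cite{Hu} and Tong and Xu \cite{TX} prove a factor $\sqrt2$ for base-stock policies. Goldberg et al.\ \cite{GKLSS} and Xin and Goldberg \cite{XG} show that constant orders are asymptotically optimal for long lead times. Huh and Janakiraman \cite{HJ} study the structure of optimal policies in serial systems with lost sales. Huh et al.\ \cite{HJN} study echelon base-stock policies in capacitated serial systems with expensive backorders. See \cite{GRW} for a survey.

Several of our tools have precedents. Representations of inventory processes as maxima of partial sums appear in \cite{Gla,GKLSS}, and the convexity of the single-stage base-stock cost in \cite{JR}. Lower bounds that replace committed orders by their means are used in \cite{XG}. Our stopping rule is in the spirit of the threshold rules for prophet inequalities \cite{SC}. The results on power tails use regular variation \cite{BGT}, the principle of a single big jump \cite{FKZ}, and the smoothing of orders by moving averages \cite{BGP}.

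\section{The model}\label{se:model}

A \emph{system} is a finite set of stages arranged in a tree, whose edges point towards the root, stage $1$. The root faces the demand. A unit ordered by stage $j$ uses one unit from each stage in the set $\pre(j)$ of its immediate predecessors. The leaves buy from an outside supplier with unlimited stock. Stage $j$ has a lead time $d_j\in\{0,1,2,\dots\}$, a capacity $c_j\in(0,\infty]$, and an echelon holding cost $h_j>0$.

Let $L_j$ be the sum of the lead times, and $\gamma_j$ the least capacity, on the path from $j$ to the root, both ends included. Put
\[
L=\max_j L_j,\qquad c=\min_j c_j,\qquad H=\sum_j h_j,\qquad \kappa=\sum_j h_j(L_j-d_j).
\]
The demands $D_1,D_2,\dots$ are independent copies of a nonnegative, nonconstant random variable $D$ with finite mean $\mu<c$ and variance $\sigma^2\le\infty$. We write $D[u,v]=\sum_{i=u}^vD_i$ and $Z_k=D[1,k]-k\mu$. Empty sums are zero, and $0\cdot\infty=0$.

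A \emph{policy} specifies the total quantity $Q_j(t)$ ordered by stage $j$ in periods $1,\dots,t$. This quantity is a function of $D_1,\dots,D_{t-1}$ and of a random seed independent of the demands. It must satisfy
\begin{equation}\label{eq:feasible}
0\le Q_j(t)-Q_j(t-1)\le c_j,\qquad Q_j(t)\le Q_i(t-d_i)\quad\text{for }i\in\pre(j).
\end{equation}
The cumulative sales $A(t)$ and the cumulative lost sales $\Lambda(t)$ are
\begin{equation}\label{eq:sales}
A(t)=\min\{A(t-1)+D_t,\;Q_1(t-d_1)\},\qquad \Lambda(t)=D[1,t]-A(t).
\end{equation}
The system starts empty: $Q_j$, $A$, and $\Lambda$ vanish for $t\le0$. Both $A$ and $\Lambda$ are nondecreasing.

Each lost sale costs $p$. We assume $p>\kappa$, since $\kappa$ is the holding cost that every sold unit incurs in transit. The \emph{cost} of a policy $\pi$ is
\[
C(\pi)=\limsup_{T\to\infty}\frac1T\,\E\Big[p\Lambda(T)+\sum_{t=1}^T\sum_jh_j\big(Q_j(t-d_j)-A(t)\big)\Big].
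\]

Let $s=(s_j)$ be a vector of \emph{safety stocks} such that the levels $S_j=(L_j+1)\mu+s_j$ are nonnegative. The \emph{(echelon) base-stock policy} $\pi_s$ brings the inventory position $Q_j(t)-A(t-1)$ as close to $S_j$ as \eqref{eq:feasible} allows. That is, for $t\ge1$,
\begin{equation}\label{eq:base}
Q_j(t)=\min\Big\{S_j+A(t-1),\;Q_j(t-1)+c_j,\;\min_{i\in\pre(j)}Q_i(t-d_i)\Big\}.
\end{equation}
We compare the two quantities
\[
\Opt(p)=\inf_\pi C(\pi)\qquad\text{and}\qquad\Base(p)=\inf_sC(\pi_s).
\]

A \emph{single-stage system} has one stage, infinite capacity, lead time $L\ge1$, and holding cost $h$. This is the model of \cite{KS,HJMR}. It has $H=h$ and $\kappa=0$.

\section{Efficient base-stock policies}\label{se:efficient}

\subsection{General results}

\begin{theorem}\label{th:ratio}
For every system and every demand distribution as in Section~\ref{se:model},
\[
\lim_{p\to\infty}\frac{\Base(p)}{\Opt(p)}=1 .
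\]
\end{theorem}

The additive bounds are expressed through
\[
M=\E\max_{0\le k\le L}Z_k\qquad\text{and}\qquad N=\sup_{k\ge0}\big(D[1,k]-kc\big).
\]
The variable $N$ is almost surely finite because $\mu<c$. It is zero when $c=\infty$.

\begin{theorem}\label{th:gap}
For every system the following hold.
\begin{enumerate}[{\rm (a)}]
\item If $\sigma<\infty$, then for every $p$
\[
\Base(p)-\Opt(p)\le H\Big(\frac32\,\sigma\sqrt{L+1}+\frac{\sigma^2}{2(c-\mu)}\Big).
\]
\item If $\E N<\infty$, in particular if $c=\infty$, then for every $p$
\[
\Base(p)-\Opt(p)\le H\big(M+\E N+(L+1)\,\E(D-\mu)^+\big),
\]
and
\[
\limsup_{p\to\infty}\big(\Base(p)-\Opt(p)\big)\le H(M+\E N).
\]
\end{enumerate}
\end{theorem}

We first state two lemmas, which are proved in Appendix~\ref{se:proofs}. We then prove the comparison theorem and deduce both results from it.

\subsubsection{Windows}

Call an integer $r\ge0$ \emph{admissible} for stage $j$ if $r\gamma_j<\infty$. A \emph{window} is a triple $w=(j,v,r)$ with $v\ge1$ and $r$ admissible for $j$. It occupies the periods $[v,v+L_j+r]$, and its \emph{excess} is
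\[
e(w)=D[v,v+L_j+r]-S_j-r\gamma_j .
\]
Let $\Phi(t)$ be the largest total excess of a family of windows that occupy pairwise disjoint subintervals of $[1,t]$. The empty family is allowed.

\begin{lemma}\label{le:base}
Put $\hat p=p+\sum_jh_j(d_j+1)$.
\begin{enumerate}[{\rm (a)}]
\item The limit $\ell(s)=\lim_t\E\Phi(t)/t$ exists and equals $\lim_t\E\Lambda(t)/t$ under $\pi_s$. The function $\ell$ is convex and nonincreasing.
\item We have
\[
C(\pi_s)\le U(s):=\kappa\mu+\sum_jh_js_j+\hat p\,\ell(s),
\]
with equality in a single-stage system.
\item If $s_j\ge a\ge0$ for all $j$, then $\ell(s)\le\E(D-\mu)^+$. If moreover $a>0$, then for every $K\in(0,\infty]$
\[
\ell(s)\le\frac{\Var(\min\{D,K\})}{2a}+\E(D-K)^+ .
\]
\end{enumerate}
\end{lemma}

\subsubsection{Arbitrary policies}

Apply \eqref{eq:feasible} and \eqref{eq:sales} along the path from the root to $j$, and use the capacity constraint $r$ times at a stage of least capacity. This shows that every policy satisfies, for all integers $v$ and all $r\ge0$,
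\begin{equation}\label{eq:supply}
A(v+L_j+r)\le Q_j(v)+r\gamma_j .
\end{equation}
In particular the \emph{surplus} $I_j(t)=Q_j(t-L_j)-A(t)$ is nonnegative. We say that $(\iota,\lambda)$ is a \emph{profile} of a policy if, along some sequence of horizons $T\to\infty$,
\[
\frac1T\sum_{t=1}^T\E I_j(t)\to\iota_j<\infty\quad\text{for all }j,\qquad\frac1T\,\E\Lambda(T)\to\lambda .
\]

\begin{lemma}\label{le:any}
Every policy $\pi$ of finite cost has a profile. For each profile $(\iota,\lambda)$, each stage $j$, and each admissible $r$, the following hold.
\begin{enumerate}[{\rm (a)}]
\item $C(\pi)\ge\kappa\mu+\sum_ih_i\iota_i+(p-\kappa)\lambda$.
\item For $u\ge1$ and $0\le k\le L_j$ there is an integrable random variable $Y$, determined by the seed and $D_1,\dots,D_{u-1}$, such that $\E Y\le\E I_j(u+k)$ and
\[
\Lambda(u+k+r)-\Lambda(u-1)\ge D[u,u+k+r]-(k+1)\mu-r\gamma_j-Y .
\]
\item $(L_j+r+1)\lambda\ge\E\big(D[1,L_j+r+1]-(L_j+1)\mu-r\gamma_j-\iota_j\big)^+$.
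\end{enumerate}
\end{lemma}

Part (c) gives $(L_1+1)\lambda+\iota_1\ge\E Z_{L_1+1}^+>0$, so $\Opt(p)>0$ by part (a). By Lemma~\ref{le:base}(c), $\ell(s)$ can be made arbitrarily small. Hence Lemma~\ref{le:base}(b) gives
\begin{equation}\label{eq:sublinear}
0<\Opt(p)\le\Base(p)=o(p).
\end{equation}

\subsubsection{The comparison theorem}

For $x\ge0$ let $\Gamma(x)=\E\min\{N,x\}$. When $c=\infty$, the next theorem applies with $\delta=M$.

\begin{theorem}\label{th:compare}
Let $(\iota,\lambda)$ be a profile of a policy of finite cost. Suppose that $\delta\ge0$ satisfies
\begin{equation}\label{eq:delta}
\delta\ge M+\Gamma\big(\delta+\max_j\iota_j\big),
\end{equation}
and put $s_j=\iota_j+\delta$. Then $\ell(s)\le\lambda$.
\end{theorem}

\begin{proof}
Write $\phi(t)=\E\Phi(t)$ and $\bar s=\max_js_j$. We show by induction that $\phi(t)\le\lambda t$. This is clear for $t=0$, so fix $t\ge1$.

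Let $w=(j,v,r)$ be a window inside $[1,t]$, and let $v\le u\le v+L_j$. The \emph{forecast} of $w$ at $u$ is its excess after the demands before period $u$ are replaced by their mean:
\[
f_u(w)=(u-v)\mu+D[u,v+L_j+r]-S_j-r\gamma_j .
\]
Let $\tau$ be the largest $u\in[1,t]$ at which some window has a positive forecast, and let $\tau=0$ if there is none. If $\tau\ge1$, let $w^*$ be a window with the largest forecast at $\tau$, with ties broken by a fixed rule, and put $f^*=f_\tau(w^*)$. For $u\ge1$, the event $\{\tau=u\}$ and the values of $w^*$ and $f^*$ on it depend only on $D_u,\dots,D_t$.

We will prove the two inequalities
\begin{align}
\phi(t)&\le\E\big[\phi(\tau-1)+f^*+\delta;\ \tau\ge1\big],\label{eq:up}\\
\lambda t&\ge\E\big[(\tau-1)\lambda+f^*+\delta;\ \tau\ge1\big].\label{eq:down}
\end{align}
Since $\tau-1<t$, together they complete the induction.

\medskip\noindent\textbf{Proof of \eqref{eq:up}.}
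A window $w=(j,v,r)$ with $v>\tau$ has $e(w)=f_v(w)\le0$, so it can be removed from an optimal family. In particular $\Phi(t)=0$ when $\tau=0$.

Suppose that $\tau=u\ge1$. For $0\le k\le u-1$ put $\widehat Z_k=D[u-k,u-1]-k\mu$, and define
\[
\widehat M=\max_{0\le k\le\min\{L,u-1\}}\widehat Z_k,\qquad
\widehat N=\max_{L\le k\le u-1}\big(\widehat Z_k-\widehat Z_L-(k-L)(c-\mu)\big),
\]
with $\widehat N=0$ if $u\le L$. The variable $\Delta_u=\widehat M+\min\{\widehat N,\bar s\}$ is a nonnegative function of $D_1,\dots,D_{u-1}$, and $\E\Delta_u\le M+\Gamma(\bar s)\le\delta$. We claim that
\begin{equation}\label{eq:pathwise}
\Phi(t)\le\Phi(u-1)+f^*+\Delta_u .
\end{equation}

Take an optimal family with no window that starts after $u$. If none of its windows contains $u$, then $\Phi(t)\le\Phi(u-1)$ and we are done. Otherwise let $w=(j,v,r)$ be the window that contains $u$, and put $k=u-v$. Then $\Phi(t)\le\Phi(v-1)+e(w)$.

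If $k\le L_j$, then $e(w)=f_u(w)+\widehat Z_k\le f^*+\widehat M$, which gives \eqref{eq:pathwise}.

If $k>L_j$, then $r\ge k-L_j>0$. The window $w'=(j,u-L_j,r-k+L_j)$ has the same last period as $w$, and
\begin{equation}\label{eq:shorten}
e(w)=f_u(w')+\widehat Z_k-(k-L_j)(\gamma_j-\mu).
\end{equation}
Since $L_j\le L$ and $\gamma_j\ge c$, this is at most $f^*+\widehat M+\widehat N$. Moreover, the window $w''=(j,v,k-L_j-1)$ occupies $[v,u-1]$ and has excess
\[
e(w'')=\widehat Z_k-s_j-(k-L_j-1)(\gamma_j-\mu).
\]
So \eqref{eq:shorten} also gives $e(w)\le f^*+e(w'')+\bar s$, while $\Phi(v-1)+e(w'')\le\Phi(u-1)$. Combining the two estimates we obtain
\[
\Phi(t)\le\Phi(u-1)+f^*+\min\{\widehat M+\widehat N,\bar s\},
\]
which implies \eqref{eq:pathwise}.

Both $\Phi(u-1)$ and $\Delta_u$ are independent of $\{\tau=u\}$. Integrating \eqref{eq:pathwise} over this event and summing over $u$ gives \eqref{eq:up}.

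\medskip\noindent\textbf{Proof of \eqref{eq:down}.}
Here $\Lambda$ and $I_j$ refer to the given policy. For $n\ge0$, apply the stopping rule to $D_{n+1},\dots,D_{n+t}$ in place of $D_1,\dots,D_t$. This produces $(\tau_n,w_n^*,f_n^*)$, whose law does not depend on $n$.

Fix a window $w=(j,v,r)$ inside $[1,t]$ and a period $u\in[v,v+L_j]$. Put $\mathcal E_n=\{\tau_n=u,\ w_n^*=w\}$ and $k=v+L_j-u$. On $\mathcal E_n$ we have
\[
f_n^*=D[n+u,n+u+k+r]-(k+1)\mu-r\gamma_j-s_j .
\]
Apply Lemma~\ref{le:any}(b) at period $n+u$. Since $u+k+r\le t$, on $\mathcal E_n$ we get
\[
\Lambda(n+t)-\Lambda(n)\ge\big(\Lambda(n+u-1)-\Lambda(n)\big)+f_n^*+s_j-Y .
\]
The term in parentheses and $Y$ are determined by the seed and the demands before period $n+u$. They are therefore independent of $\mathcal E_n$, and
\begin{multline*}
\E[\Lambda(n+t)-\Lambda(n);\mathcal E_n]\ge\E[f^*;\mathcal E_0]\\
+\Prob(\mathcal E_0)\Big(\E[\Lambda(n+u-1)-\Lambda(n)]+s_j-\E I_j(n+u+k)\Big).
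\end{multline*}

Sum over the finitely many pairs $(u,w)$. The events are disjoint and $\Lambda$ is nondecreasing, so the left sides add up to at most $\E[\Lambda(n+t)-\Lambda(n)]$. Now average over $n=0,\dots,T-t$, and let $T\to\infty$ along the sequence that defines the profile. The increments of $\E\Lambda$ lie in $[0,\mu]$, so for $0\le i\le t$ the average of $\E[\Lambda(n+i)-\Lambda(n)]$ tends to $i\lambda$. Since $I_j\ge0$, the upper limit of the average of $\E I_j(n+u+k)$ is at most $\iota_j=s_j-\delta$. This gives \eqref{eq:down}. \qed
\end{proof}

Note that $\hat p-(p-\kappa)=\sum_jh_j(L_j+1)\le H(L+1)$. Thus, for $\pi$, $\delta$, and $s$ as in Theorem~\ref{th:compare}, Lemmas~\ref{le:base}(b) and~\ref{le:any}(a) yield
\begin{equation}\label{eq:key}
\Base(p)\le U(s)\le C(\pi)+H\delta+H(L+1)\,\ell(s).
\end{equation}

\begin{proof}[of Theorem~\ref{th:gap}]
(a) Take $\delta=\sigma\sqrt{L+1}+\sigma^2/(2(c-\mu))$. By Lemma~\ref{le:walk}(a) in Appendix~\ref{se:tools} we have $\delta\ge M+\E N$, so \eqref{eq:delta} holds. Lemma~\ref{le:base}(c) with $K=\infty$ and $a=\sigma\sqrt{L+1}$ gives $(L+1)\ell(s)\le\frac12\sigma\sqrt{L+1}$. Now take the infimum over $\pi$ in \eqref{eq:key}.

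(b) Take $\delta=M+\E N$. The first bound follows from \eqref{eq:key} and $\ell(s)\le\E(D-\mu)^+$. For the second, choose $\pi$ with $C(\pi)\le\Opt(p)+1/p$. Then $\ell(s)\le\lambda\le C(\pi)/(p-\kappa)$, which tends to zero by \eqref{eq:sublinear}. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:ratio}]
The function $\Opt$ is nondecreasing, so it has a limit $O\in(0,\infty]$.

Suppose that $O=\infty$. Fix $\varepsilon\in(0,1)$ and choose $K\ge0$ with $\Prob(N>K)\le\varepsilon$. Then $\Gamma(x)\le K+\varepsilon x$, so \eqref{eq:delta} holds for
\[
\delta=\frac{M+K+\varepsilon\max_j\iota_j}{1-\varepsilon}.
\]
Lemma~\ref{le:any}(a) gives $\max_j\iota_j\le C(\pi)/\min_jh_j$. Taking the infimum over $\pi$ in \eqref{eq:key}, we find
\[
\Base(p)\le\Big(1+\frac{\varepsilon H}{(1-\varepsilon)\min_jh_j}\Big)\Opt(p)+\frac{H(M+K)}{1-\varepsilon}+H(L+1)\,\E(D-\mu)^+ .
\]
Divide by $\Opt(p)$, let $p\to\infty$, and then let $\varepsilon\to0$.

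Suppose now that $O<\infty$. For each large integer $p$ choose a policy of cost at most $O+1/p$, with a profile $(\iota^p,\lambda^p)$. By Lemma~\ref{le:any}(a), $\lambda^p\to0$ and a subsequence of $\iota^p$ converges to some $s\ge0$ with $\kappa\mu+\sum_jh_js_j\le O$. Passing to the limit in Lemma~\ref{le:any}(c) shows that, with these safety stocks, every window has nonpositive excess almost surely. Hence $\ell(s)=0$, and $\Opt(p)\le\Base(p)\le U(s)\le O$ for all $p$. \qed
\end{proof}

\begin{remark}
Both proofs bound $\inf_sU(s)$. So the guarantees are attained by minimizing the convex function $U$, which has one variable per stage. No knowledge of an optimal policy is needed.
\end{remark}

\subsection{Single-stage systems}

For a single stage and a power tail, both costs can be found up to a vanishing error. Write $\bar F(x)=\Prob(D>x)$ and $G(x)=\E(D-x)^+$.

\begin{definition}
The demand is \emph{regularly varying with index $\alpha>1$} if $\bar F$ is positive and $\bar F(ax)/\bar F(x)\to a^{-\alpha}$ as $x\to\infty$, for every $a>0$.
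\end{definition}

The benchmark is the newsvendor cost for the demand of one period,
\begin{align*}
\News(p)&=\min_{x\in\mathbb R}\big\{h\,\E(x-D)^++p\,\E(D-x)^+\big\}\\
&=\min_{x\in\mathbb R}\big\{h(x-\mu)+(p+h)G(x)\big\}.
\end{align*}
Let $Z'$ be an independent copy of the random walk $Z$, and put
\[
\widetilde M=\E\max_{0\le k\le L}(Z_k-Z_k').
\]

\begin{theorem}\label{th:regvar}
In a single-stage system with regularly varying demand, as $p\to\infty$,
\begin{align*}
\Opt(p)&=\News(p)+hM+o(1),\\
\Base(p)&=\News(p)+h\widetilde M+o(1).
\end{align*}
\end{theorem}

The two constants have a simple interpretation. A stockout is typically caused by one very large demand. In the next $L$ periods the system receives only orders that were placed before that demand. Under a base-stock policy these orders are copies of earlier demands, which accounts for $Z'$. A policy that smooths its orders removes this source of variation.

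\begin{remark}\label{re:backorder}
For regularly varying demand, $\Prob(D[1,L+1]>x)\sim(L+1)\bar F(x)$ \cite{FKZ}. By Karamata's theorem \cite{BGT}, a newsvendor cost with such a tail is asymptotic to $h\alpha/(\alpha-1)$ times the critical fractile. So the optimal cost with backorder penalty $p$ is asymptotic to $(L+1)^{1/\alpha}\News(p)$. By Theorem~\ref{th:regvar}, it exceeds the optimal cost with lost sales by a factor that does not tend to one.
\end{remark}

\section{Inefficient base-stock policies}\label{se:inefficient}

This section shows the limits of Theorems~\ref{th:ratio} and~\ref{th:gap}. All the examples are single-stage systems. First, the additive gap need not vanish.

\begin{theorem}\label{th:sharp}
For regularly varying demand, the limit
\[
g=\lim_{p\to\infty}\big(\Base(p)-\Opt(p)\big)=h(\widetilde M-M)
\]
is strictly positive. Moreover:
\begin{enumerate}[{\rm (a)}]
\item For every $L\ge1$ and $\varepsilon>0$ there is such a demand with $g\ge(1-\varepsilon)hM$.
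\item For a fixed such demand with finite variance, as $L\to\infty$,
\[
g\sim(\sqrt2-1)\sqrt{2/\pi}\;h\sigma\sqrt L .
\]
\end{enumerate}
\end{theorem}

Thus the coefficient of $M$ in the limit bound of Theorem~\ref{th:gap}(b) is best possible for every lead time. The term $\sigma\sqrt{L+1}$ in Theorem~\ref{th:gap}(a) is best possible up to a constant factor.

Second, the convergence in Theorem~\ref{th:ratio} is not uniform in the demand.

\begin{theorem}\label{th:nonuniform}
Fix $L\ge1$ and $h>0$. One can choose a demand distribution for each $p$, all supported on the same four points, so that
\[
\liminf_{p\to\infty}\frac{\Base(p)}{\Opt(p)}>1 .
\]
\end{theorem}

\begin{thebibliography}{99}

\bibitem{BGP} Balakrishnan, A., Geunes, J., Pangburn, M.S.: Coordinating supply chains by controlling upstream variability propagation. Manuf. Serv. Oper. Manag. 6, 163--183 (2004)

\bibitem{BHJK} Bijvank, M., Huh, W.T., Janakiraman, G., Kang, W.: Robustness of order-up-to policies in lost-sales inventory systems. Oper. Res. 62, 1040--1047 (2014)

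\bibitem{BGT} Bingham, N.H., Goldie, C.M., Teugels, J.L.: Regular Variation. Cambridge University Press (1987)

\bibitem{BGC} Bu, J., Gong, X., Chao, X.: Asymptotic scaling of optimal cost and asymptotic optimality of base-stock policy in several multidimensional inventory systems. Oper. Res. 72, 1765--1774 (2024)

\bibitem{CS} Clark, A.J., Scarf, H.: Optimal policies for a multi-echelon inventory problem. Management Sci. 6, 475--490 (1960)

\bibitem{FKZ} Foss, S., Korshunov, D., Zachary, S.: An Introduction to Heavy-Tailed and Subexponential Distributions. Springer, 2nd edn. (2013)

\bibitem{Gla} Glasserman, P.: Bounds and asymptotics for planning critical safety stocks. Oper. Res. 45, 244--257 (1997)

\bibitem{GKLSS} Goldberg, D.A., Katz-Rogozhnikov, D.A., Lu, Y., Sharma, M., Squillante, M.S.: Asymptotic optimality of constant-order policies for lost sales inventory models with large lead times. Math. Oper. Res. 41, 898--913 (2016)

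\bibitem{GRW} Goldberg, D.A., Reiman, M.I., Wang, Q.: A survey of recent progress in the asymptotic analysis of inventory systems. Prod. Oper. Manag. 30, 1718--1750 (2021)

\bibitem{Hu} Hu, M.: A tight $\sqrt2$ guarantee for base stock and a 1.6 guarantee for $(r,Q)$ policies in continuous-review lost-sales inventory systems. arXiv:2610.34576 (2026)

\bibitem{HJ} Huh, W.T., Janakiraman, G.: On the optimal policy structure in serial inventory systems with lost sales. Oper. Res. 58, 486--491 (2010)

\bibitem{HJMR} Huh, W.T., Janakiraman, G., Muckstadt, J.A., Rusmevichientong, P.: Asymptotic optimality of order-up-to policies in lost sales inventory systems. Management Sci. 55, 404--420 (2009)

\bibitem{HJN} Huh, W.T., Janakiraman, G., Nagarajan, M.: Capacitated multiechelon inventory systems: policies and bounds. Manuf. Serv. Oper. Manag. 18, 570--584 (2016)

\bibitem{JA} van Jaarsveld, W., Arts, J.: Projected inventory level policies for lost sales inventory systems: asymptotic optimality in two regimes. arXiv:2101.07519

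\bibitem{JR} Janakiraman, G., Roundy, R.O.: Lost-sales problems with stochastic lead times: convexity results for base-stock policies. Oper. Res. 52, 795--803 (2004)

\bibitem{JSS} Janakiraman, G., Seshadri, S., Shanthikumar, J.G.: A comparison of the optimal costs of two canonical inventory systems. Oper. Res. 55, 866--875 (2007)

\bibitem{KS} Karlin, S., Scarf, H.: Inventory models of the Arrow--Harris--Marschak type with time lag. In: Studies in the Mathematical Theory of Inventory and Production. Stanford University Press (1958)

\bibitem{Kin} Kingman, J.F.C.: Some inequalities for the queue $GI/G/1$. Biometrika 49, 315--324 (1962)

\bibitem{LJN} Levi, R., Janakiraman, G., Nagarajan, M.: A 2-approximation algorithm for stochastic inventory control models with lost sales. Math. Oper. Res. 33, 351--374 (2008)

\bibitem{Ros} Rosling, K.: Optimal inventory policies for assembly systems under random demands. Oper. Res. 37, 565--579 (1989)

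\bibitem{SC} Samuel-Cahn, E.: Comparison of threshold stop rules and maximum for independent nonnegative random variables. Ann. Probab. 12, 1213--1216 (1984)

\bibitem{Spi} Spitzer, F.: A combinatorial lemma and its application to probability theory. Trans. Amer. Math. Soc. 82, 323--339 (1956)

\bibitem{TX} Tong, W., Xu, Y.: Improved asymptotic approximation guarantees for continuous-review lost-sales and dual-sourcing inventory models. arXiv:2611.24889 (2026)

\bibitem{XG} Xin, L., Goldberg, D.A.: Optimality gap of constant-order policies decays exponentially in the lead time for lost sales models. Oper. Res. 64, 1556--1565 (2016)

\bibitem{Zip} Zipkin, P.: On the structure of lost-sales inventory models. Oper. Res. 56, 937--944 (2008)

\end{thebibliography}

\appendix

\section{Random walks and regular variation}\label{se:tools}

We use two classical facts about a random walk $(X_k)$ with $X_0=0$ and i.i.d.\ integrable steps. The Kac--Spitzer formula \cite{Spi} states that
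\begin{equation}\label{eq:kac}
\E\max_{0\le k\le n}X_k=\sum_{k=1}^n\frac{\E X_k^+}{k}.
\end{equation}
Kingman's bound \cite{Kin} states that $\E\sup_kX_k\le\sigma^2/(2\eta)$ if the steps have mean $-\eta<0$ and variance $\sigma^2$.

\begin{lemma}\label{le:walk}
\begin{enumerate}[{\rm (a)}]
\item If $\sigma<\infty$, then $M\le\sigma\sqrt L$ and $\E N\le\sigma^2/(2(c-\mu))$.
\item If $L\ge1$ and the support of $D$ has at least three points, then $\widetilde M>M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\E Z_k^+=\frac12\E|Z_k|\le\frac12\sigma\sqrt k$ and $\sum_{k=1}^Lk^{-1/2}\le2\sqrt L$. Apply \eqref{eq:kac}. The second inequality is Kingman's bound.

(b) By Jensen's inequality, $\E(Z_k-Z_k')^+\ge\E Z_k^+$ for every $k$. For $k=1$ this reads $\E G(D)\ge G(\mu)$. Equality would make $G$ affine on the convex hull of the support of $D$. The interior of this hull would then carry no mass, contrary to the hypothesis. Conclude by \eqref{eq:kac}. \qed
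\end{proof}

\begin{lemma}\label{le:shift}
Let the demand be regularly varying. For fixed $a>0$ and $y\in\mathbb R$, as $x\to\infty$,
\[
\frac{\bar F(ax-y)}{\bar F(x)}\to a^{-\alpha}\qquad\text{and}\qquad G(x-y)=G(x)+(y+o(1))\bar F(x).
\]
\end{lemma}

\begin{proof}
For large $x$, the number $ax-y$ lies between $(a-\varepsilon)x$ and $(a+\varepsilon)x$. The first limit follows because $\bar F$ is monotone. The second follows from the first with $a=1$, since $G(x-y)-G(x)=\int_{x-y}^x\bar F$. \qed
\end{proof}

\section{Omitted proofs}\label{se:proofs}

\subsection*{Proofs of Section~\ref{se:efficient}}

\begin{proof}[of Lemma~\ref{le:base}]
(a) Put $\Theta(t)=\max_{0\le u\le t}\big(D[1,u]-c(u-L)^+\big)$. We claim that under $\pi_s$
\begin{equation}\label{eq:sandwich}
\Phi(t)\le\Lambda(t)\le\Phi(t)+\Theta(t).
\end{equation}
By \eqref{eq:supply} and \eqref{eq:base}, the sales during a window $(j,v,r)$ are at most $S_j+r\gamma_j$. So the lost sales during the window are at least its excess. This gives the first inequality.

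We prove the second by induction on $t$. It is immediate if no sale is lost in period $t$. Otherwise $A(t)=Q_1(t-d_1)$. Starting from $Q_1(t-d_1)$, repeatedly follow a term that attains the minimum in \eqref{eq:base}. The second term moves one period back and adds a finite capacity. The third term moves to a predecessor. When we are at stage $j$ and have used the second term $r$ times, the current period is $v=t-L_j-r$, and
\[
A(t)\ge Q_j(v)+r\gamma_j .
\]
The procedure ends in one of two ways. If $v\ge1$ and $Q_j(v)=S_j+A(v-1)$, then
\[
\Lambda(t)\le\Lambda(v-1)+e(j,v,r)\le\Phi(t)+\Theta(t)
\]
by the induction hypothesis. If $v\le0$, then $r\ge(t-L)^+$, so $A(t)\ge c(t-L)^+$ and $\Lambda(t)\le\Theta(t)$. This proves \eqref{eq:sandwich}.

By the law of large numbers, $\sup_t\Theta(t)$ is almost surely finite. Also $0\le\Theta(t)/t\le D[1,t]/t$, and these averages are uniformly integrable. Hence $\E\Theta(t)=o(t)$. The sequence $\E\Phi(t)$ is superadditive and at most $\mu t$, so $\E\Phi(t)/t$ converges. Finally, $\Phi(t)$ is a maximum of nonincreasing affine functions of $s$.

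(b) By \eqref{eq:base},
\[
Q_j(t-d_j)-A(t)\le S_j-\big(A(t)-A(t-d_j-1)\big),
\]
with equality for $t>L$ in a single-stage system. By (a), the time average of the expected right side tends to
\[
S_j-(d_j+1)(\mu-\ell(s))=(L_j-d_j)\mu+s_j+(d_j+1)\ell(s).
\]
Multiply by $h_j$, sum over $j$, and add $p\,\ell(s)$.

(c) Since $\gamma_j\ge\mu$, a window that occupies an interval $J$ has excess at most $\sum_{i\in J}(D_i-\mu)-a$. This gives the first bound.

For the second we may assume that $\min\{D,K\}$ has finite variance. Put $\eta_i=\min\{D_i,K\}-\E\min\{D,K\}$, so that $D_i-\mu\le\eta_i+(D_i-K)^+$. Define $V_0=0$ and
\[
V_i=\min\{a,(V_{i-1}+\eta_i)^+\},\qquad o_i=(V_{i-1}+\eta_i-a)^+ .
\]
Then $\eta_i\le V_i-V_{i-1}+o_i$, so $\sum_{i\in J}\eta_i-a\le\sum_{i\in J}o_i$ for every interval $J$. Therefore
\[
\Phi(t)\le\sum_{i=1}^t\big(o_i+(D_i-K)^+\big).
\]
Moreover $V_i^2+2ao_i\le(V_{i-1}+\eta_i)^2$. Taking expectations and summing gives $2a\sum_{i=1}^t\E o_i\le t\Var(\eta_1)$. \qed
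\end{proof}

\begin{proof}[of Lemma~\ref{le:any}]
(a) With $b=L_j-d_j$ we have
\[
Q_j(t-d_j)-A(t)=I_j(t+b)+A(t+b)-A(t).
\]
By \eqref{eq:supply}, both $A(t)$ and $I_j(t)$ vanish for $t\le L_j$. So the sum of the right side over $t=1,\dots,T$ is at least $\sum_{t=1}^TI_j(t)+bA(T)$. The expected cost of the first $T$ periods is therefore at least
\[
\kappa\mu T+\sum_jh_j\sum_{t=1}^T\E I_j(t)+(p-\kappa)\,\E\Lambda(T).
\]
Hence the averages that define a profile are bounded, so a profile exists. Inequality (a) follows as well.

(b) Take $Y=Q_j(u+k-L_j)-A(u-1)-(k+1)\mu$. Since $k\le L_j$, it is determined by the seed and $D_1,\dots,D_{u-1}$. The displayed inequality is \eqref{eq:supply} with $v=u+k-L_j$. Sales never exceed demand, so
\[
Y\le I_j(u+k)+D[u,u+k]-(k+1)\mu ,
\]
which gives the bound on $\E Y$.

(c) The function
\[
\psi(y)=\E\big(D[1,L_j+r+1]-(L_j+1)\mu-r\gamma_j-y\big)^+
\]
is convex and nonincreasing. Apply (b) with $k=L_j$. The left side of (b) is nonnegative, and $Y$ is independent of $D_u,D_{u+1},\dots$ Hence
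\[
\E[\Lambda(u+L_j+r)-\Lambda(u-1)]\ge\E\psi(Y)\ge\psi\big(\E I_j(u+L_j)\big).
\]
Average over $u=1,\dots,T-L_j-r$, use convexity again, and let $T\to\infty$ along the sequence that defines the profile. \qed
\end{proof}

From now on the system has a single stage, and we drop the stage index. Recall that $\hat p=p+(L+1)h$ and $C(\pi_s)=hs+\hat p\,\ell(s)$. The next two lemmas hold for every demand distribution.

For $x\ge0$ let $\mathcal Q_x$ be the event that $D_1,\dots,D_{2L}$ are all at most $x$. Put $\beta_x=\Prob(\mathcal Q_x)$ and
\[
M_x=\E\Big[\max_{0\le k\le L}Z_k;\ \mathcal Q_x\Big],\qquad
\widetilde M_x=\E\Big[\max_{0\le k\le L}(Z_k+Z'_{L-k});\ \mathcal Q_x\Big].
\]
As $x\to\infty$ we have $M_x\to M$ and $\widetilde M_x\to\widetilde M$. For the second limit, subtract $Z_L'$, which has mean zero, and note that $(Z'_L-Z'_{L-k})_{k\le L}$ has the law of $(Z'_k)_{k\le L}$.

\begin{lemma}\label{le:peaks}
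For every $x\ge0$, every safety stock $s$, and every profile $(\iota,\lambda)$ of a policy of finite cost,
\begin{align}
\ell(s)&\ge\beta_xG(x)+\bar F(x)\big(\beta_x(x-\mu-s)+\widetilde M_x\big),\label{eq:peakbase}\\
\lambda&\ge\beta_xG(x)+\bar F(x)\big(\beta_x(x-\mu-\iota)+M_x\big).\label{eq:peakany}
\end{align}
\end{lemma}

\begin{proof}
Call period $u$ a \emph{peak} if $D_u>x$ and $D_{u+1},\dots,D_{u+2L}$ are all at most $x$. The intervals $[u-L,u+L]$ around distinct peaks are disjoint.

For each peak $u\in[L+1,T-L]$, choose the window of largest excess among those that occupy $[u+k-L,u+k]$, $0\le k\le L$. The expected contribution of period $u$ to the total excess is
\[
\beta_x\,\E[D-\mu-s;\ D>x]+\bar F(x)\widetilde M_x .
\]
This is the right side of \eqref{eq:peakbase}. Sum over $u$, divide by $T$, and let $T\to\infty$.

For \eqref{eq:peakany}, let $\mathcal E_{u,k}$ be the event that $u$ is a peak and $k$ is the least maximizer of $D[u+1,u+i]-i\mu$ over $0\le i\le L$. This event depends only on $D_u,\dots,D_{u+2L}$. So it is independent of the variable $Y$ of Lemma~\ref{le:any}(b), and
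\[
\E\Lambda(T)\ge\sum_{u=1}^{T-L}\sum_{k=0}^L\Big(\E\big[D[u,u+k]-(k+1)\mu;\ \mathcal E_{u,k}\big]-\Prob(\mathcal E_{u,k})\,\E I(u+k)\Big).
\]
The probabilities $\Prob(\mathcal E_{u,k})$ do not depend on $u$, and their sum over $k$ is $\beta_x\bar F(x)$. Dividing by $T$ and passing to the limit gives
\[
\lambda\ge\beta_x\,\E[D-\mu;\ D>x]+\bar F(x)M_x-\beta_x\bar F(x)\,\iota ,
\]
which is \eqref{eq:peakany}. \qed
\end{proof}

For the upper bounds we use a family of \emph{smoothing policies}. Fix an integer $n\ge1$ and real numbers $K>0$ and $S\ge0$. Let $a_t=A(t)-A(t-1)$ be the sales in period $t$. The policy orders $S$ in period $1$, and in each period $t\ge2$ it orders
\[
(a_{t-1}-K)^++\frac1n\sum_{i=1}^n\min\{a_{t-i},K\}.
\]
For $n=1$ this is the base-stock policy with level $S$.

Extend the demands to an i.i.d.\ sequence indexed by $\mathbb Z$, and define
\[
B_t=\sum_{i=1}^n\Big(1-\frac in\Big)\min\{D_{t-i},K\},\qquad
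R_u=\max_{u-L\le v\le u}\big(D[v,v+L]-D_u+B_v\big).
\]
Then $0\le B_t\le nK$. The variable $R_u$ is nonnegative, integrable, and independent of $D_u$. Put $m_{n,K}=\E R_0-\E B_0-L\mu$.

\begin{lemma}\label{le:smooth}
The smoothing policy has cost at most
\begin{equation}\label{eq:smoothcost}
h\big(S-\E R_0-\mu+m_{n,K}\big)+(\hat p+nh)\,\Psi(S),
\end{equation}
where $\Psi(S)=\E\big(D_0+\min\{R_0,LD_0+nK\}-S\big)^+$. Moreover
\[
m_{1,K}=\widetilde M\qquad\text{and}\qquad0\le m_{n,K}\le M+L\big(2G(K)+K/\sqrt n\big).
\]
\end{lemma}

\begin{proof}
By induction on $t\ge1$, the inventory position $X_t=Q(t)-A(t-1)$ equals $S-\sum_{i=1}^n(1-i/n)\min\{a_{t-i},K\}$. Since $0\le a_i\le D_i$,
\begin{equation}\label{eq:position}
S-B_t\le X_t\le S-B_t+\sum_{i=1}^n(D_{t-i}-a_{t-i}).
\end{equation}
If a sale is lost in a period $t>L$, then $A(t)=Q(t-L)=A(t-L-1)+X_{t-L}$, and so
\[
\Lambda(t)\le\Lambda(t-L-1)+D[t-L,t]+B_{t-L}-S .
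\]
Iterate this backwards from $T$. We find that $\Lambda(T)$ is at most $D[1,L]$ plus a sum of terms $D[v,v+L]+B_v-S$, taken over disjoint intervals $[v,v+L]\subseteq[1,T]$. If the largest demand of such an interval occurs in period $u$, its term is at most $D_u+\min\{R_u,LD_u+nK\}-S$. Distinct intervals give distinct periods $u$. Hence
\[
\E\Lambda(T)\le L\mu+T\,\Psi(S).
\]
The stock left at the end of a period $t>L$ is
\[
X_{t-L}-D[t-L,t]+\Lambda(t)-\Lambda(t-L-1).
\]
By \eqref{eq:position}, its long-run mean is at most $S-\E B_0-(L+1)\mu+(n+L+1)\Psi(S)$. This proves \eqref{eq:smoothcost}.

Next, $R_0$ is the maximum of $W_k=D[k-L,k]-D_0+B_{k-L}$ over $0\le k\le L$. We have $\E W_0=L\mu+\E B_0$ and $W_k-W_{k-1}=D_k-q_{k-L}$, where
\[
q_t=(D_{t-1}-K)^++\frac1n\sum_{i=1}^n\min\{D_{t-i},K\}.
\]
Therefore
\[
m_{n,K}=\E\max_{0\le k\le L}\sum_{i=1}^k(D_i-q_{i-L})\ge0 .
\]
For $n=1$ we have $q_{i-L}=D_{i-L-1}$, so $m_{1,K}=\widetilde M$. In general $m_{n,K}\le M+L\,\E|q_0-\mu|$. Centering the two terms of $q_0$ separately gives $\E|q_0-\mu|\le2G(K)+K/\sqrt n$. \qed
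\end{proof}

\begin{proof}[of Theorem~\ref{th:regvar}]
Fix $\varepsilon>0$.

\medskip\noindent\textbf{Upper bounds.}
Fix $n$ and $K$. Since $R_0$ and $D_0$ are independent,
\[
\Psi(S)=G(S)+\int_0^\infty\Prob(R_0>y)\,\bar F\Big(\max\Big\{S-y,\frac{y-nK}{L}\Big\}\Big)\,\mathrm dy .
\]
The maximum is always at least $(S-nK)/(L+1)$. For fixed $y$ it equals $S-y$ once $S$ is large. By Lemma~\ref{le:shift} and dominated convergence,
\[
\Psi(S)=G(S)+(\E R_0+o(1))\bar F(S).
\]
Using Lemma~\ref{le:shift} again, we get $\Psi(S)\le G(S-\E R_0-\varepsilon)$ for large $S$.

Let $x_p$ attain the minimum that defines $\News(p)$. It satisfies $\bar F(x_p)\le h/(p+h)$, so $x_p\to\infty$. With $S=x_p+\E R_0+\varepsilon$ and $p$ large, the bound \eqref{eq:smoothcost} is at most
\[
\News(p)+h(m_{n,K}+\varepsilon)+(L+n)h\,G(x_p).
\]
The last term tends to zero. Taking $n=1$ gives $\Base(p)\le\News(p)+h(\widetilde M+\varepsilon)+o(1)$. Choosing first $K$ and then $n$ so large that $m_{n,K}\le M+\varepsilon$ gives $\Opt(p)\le\News(p)+h(M+2\varepsilon)+o(1)$.

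\medskip\noindent\textbf{Lower bound for the optimum.}
For each $p$ take a policy $\pi$ with $C(\pi)\le\Opt(p)+1/p$, and a profile $(\iota,\lambda)$ of it. By \eqref{eq:sublinear} and Lemma~\ref{le:any}(a), $\lambda\to0$. The demand is unbounded, so Lemma~\ref{le:any}(c) forces $\iota\to\infty$.

Apply \eqref{eq:peakany} with $x=\mu+\iota$. Since $1-\beta_x\le2L\bar F(x)$, we obtain
\[
\lambda\ge G(x)+\bar F(x)\big(M_x-2LG(x)\big).
\]
The factor in parentheses tends to $M$. So Lemma~\ref{le:shift} gives $\lambda\ge G(x-M+\varepsilon)$ for large $p$. By Lemma~\ref{le:any}(a),
\[
C(\pi)\ge h(x-\mu)+(p+h)\lambda-h\lambda\ge\News(p)+h(M-\varepsilon)-o(1).
\]

\medskip\noindent\textbf{Lower bound for base-stock policies.}
Take $s$ with $C(\pi_s)\le\Base(p)+1/p$. By \eqref{eq:sublinear}, $\ell(s)\to0$. Superadditivity gives $(L+1)\ell(s)\ge\E\Phi(L+1)=\E(Z_{L+1}-s)^+$, so $s\to\infty$. Apply \eqref{eq:peakbase} with $x=\mu+s$. As above, $\ell(s)\ge G(x-\widetilde M+\varepsilon)$ for large $p$. Hence
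\[
C(\pi_s)\ge h(x-\mu)+(p+h)\ell(s)\ge\News(p)+h(\widetilde M-\varepsilon).
\]
Since $\varepsilon$ was arbitrary, the theorem follows. \qed
\end{proof}

\subsection*{Proofs of Section~\ref{se:inefficient}}

\begin{proof}[of Theorem~\ref{th:sharp}]
The value of $g$ comes from Theorem~\ref{th:regvar}, and $g>0$ by Lemma~\ref{le:walk}(b).

(a) Let $1+\zeta$ be a Pareto variable with index $3$ and mean $1$. Let $D=1+\chi\zeta$, where $\chi$ is an independent Bernoulli variable with parameter $\omega>0$. This demand is regularly varying. As $\omega\to0$, for each $k\le L$,
\[
\E Z_k^+=k\omega\,\E\zeta^++O(\omega^2),\qquad\E(Z_k-Z_k')^+=k\omega\,\E|\zeta|+O(\omega^2).
\]
Since $\E|\zeta|=2\,\E\zeta^+$, formula \eqref{eq:kac} gives $\widetilde M/M\to2$.

(b) The variables $Z_k/\sqrt k$ have bounded second moments, so the central limit theorem gives $\E Z_k^+\sim\sigma\sqrt{k/(2\pi)}$. By \eqref{eq:kac}, $M\sim\sigma\sqrt{2L/\pi}$. The steps of $Z-Z'$ have variance $2\sigma^2$, so in the same way $\widetilde M\sim\sqrt2\,\sigma\sqrt{2L/\pi}$. \qed
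\end{proof}

\begin{proof}[of Theorem~\ref{th:nonuniform}]
A superscript $\circ$ marks quantities computed for the uniform distribution on $\{0,1,2\}$. By Lemma~\ref{le:walk}(b), $M^\circ<\widetilde M^\circ$. Take $K=2$, so that $G^\circ(K)=0$. By Lemma~\ref{le:smooth} we can fix $n$ with $m^\circ_{n,2}<\widetilde M^\circ$. Put $b=2(L+1)+2n$.

Given $p$, let the demand equal $b$ with probability $\rho=h/\hat p$, and let it be uniform on $\{0,1,2\}$ otherwise. The support is fixed, and $\rho\to0$ as $p\to\infty$. Hence
\[
\mu\to1,\qquad\beta_2\to1,\qquad m_{n,2}\to m^\circ_{n,2},\qquad\widetilde M_2\to\widetilde M^\circ ,
\]
and $\E R_0$ stays bounded.

\medskip\noindent\textbf{Optimal cost.}
Use the smoothing policy with $S=b$. If $D_0\le2$, then $D_0+LD_0+2n\le b$. So $\Psi(b)\le\rho\,\E R_0$, and \eqref{eq:smoothcost} gives
\[
\Opt(p)\le h(b-\mu+m_{n,2})+nh\rho\,\E R_0\ \longrightarrow\ h(b-1+m^\circ_{n,2}).
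\]

\medskip\noindent\textbf{Base-stock cost.}
Inequality \eqref{eq:peakbase} with $x=2$ reads $\ell(s)\ge\rho\big(\beta_2(b-\mu-s)+\widetilde M_2\big)$. Therefore
\[
C(\pi_s)=hs+\hat p\,\ell(s)\ge h\big((1-\beta_2)s+\beta_2(b-\mu)+\widetilde M_2\big).
\]
Since $s\ge-(L+1)\mu$, it follows that $\liminf_p\Base(p)\ge h(b-1+\widetilde M^\circ)$.

\medskip
Combining the two estimates,
\[
\liminf_{p\to\infty}\frac{\Base(p)}{\Opt(p)}\ge\frac{b-1+\widetilde M^\circ}{b-1+m^\circ_{n,2}}>1 .
\]
This proves the theorem. \qed
\end{proof}

\end{document}
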